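# A short proof that subfields of iterated antiderivative extensions are iterated antiderivative extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan proved that, in characteristic zero, every intermediate differential field of an iterated antiderivative extension with no new constants is again such an extension. We give a short, self-contained proof that uses one linear functional and the quotient rule. One further lemma extends the theorem to any characteristic and any set of derivations, with no hypothesis on constants.

## 1. Introduction

A differential field $E$ is an *iterated antiderivative extension* of a differential subfield $F$ if
$$E=F(t_1,\dots,t_n),\qquad t_i'\in F(t_1,\dots,t_{i-1})\quad(1\le i\le n).$$
The $t_i$ need not be algebraically independent. The extension has *no new constants* if every $x\in E$ with $x'=0$ lies in $F$.

**Theorem A (Srinivasan).** *Let $F$ have characteristic zero, and let $E$ be an iterated antiderivative extension of $F$ with no new constants. Then every differential field $K$ with $F\subseteq K\subseteq E$ is an iterated antiderivative extension of $F$.*

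The analogous statement for liouvillian extensions is false, by examples of Rosenlicht and Singer [RS].

### Previous proofs

Theorem A was first proved in [S1, Theorem 5.3], for an algebraically closed field of constants. That proof uses the Kolchin–Ostrowski theorem, differential automorphism groups and their fixed fields, a canonical tower of subfields, and simultaneous triangularization.

The simplest earlier proof I know is [S2, Lemma 2.1 and Theorem 2.2(II)], which allows any field of constants. It has three stages.

1. Linear disjointness and relative algebraic closedness are used to find an element of $K\setminus F$ satisfying a linear differential equation over $F$, of unspecified order.
2. The absence of nontrivial differential ideals in the rings $F(t_1,\dots,t_{i-1})[t_i]$ is used to show that this equation also has a nonzero solution in $F$.
3. An operator of minimal order is factored to obtain an element of $K\setminus F$ whose derivative lies in $F$.

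Later work treats subfields of liouvillian extensions [S3], of unipotent Picard–Vessiot extensions ([KRS, Theorem 4.4], as quoted in [SS]), and of iterated strongly normal extensions [KS]. I have not been able to consult the text of [S3].

### What is new

Section 2 replaces all three stages by one computation with rational functions in one variable (Lemma 1). The induction removes the *first* generator of the tower, and the only differential equations it meets have the form $y'=f$. It uses no automorphisms, differential operators, differential ideals or theory of linear disjointness, and it cites no result of differential algebra.

Lemma 1 does not depend on the characteristic or on the constants. This leads to a stronger theorem, which I have not found in the literature.

**Theorem B.** *Let $E$ be a field of any characteristic, and let $\Delta$ be any set of derivations of $E$, not necessarily commuting. Let $F\subseteq K$ be $\Delta$-stable subfields of $E$. Suppose that*
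$$E=F(t_1,\dots,t_n),\qquad \delta t_i\in F(t_1,\dots,t_{i-1})\quad\text{for all } i \text{ and all }\delta\in\Delta .$$
*Then there are $c_1,\dots,c_m$ such that*
$$K=F(c_1,\dots,c_m),\qquad \delta c_j\in F(c_1,\dots,c_{j-1})\quad\text{for all } j \text{ and all }\delta\in\Delta .$$

Theorem B is proved in Section 3, which is not needed for Theorem A.

**Credit.** The reduction to finding a single new antiderivative in $K$, and the idea of passing to a compositum, both occur in [S1] and [S2]. Comparing leading coefficients is classical in Liouville's theory (see [R] and [Kh]), and Lemma 2 is well known. Applying a linear functional to coefficients is a standard device of field theory. The new step is to apply it to a numerator and a denominator separately and subtract the resulting fraction, so that a leading coefficient becomes the required antiderivative.

## 2. Proof of Theorem A

Let $t$ be transcendental over a field $K$. The *leading coefficient* of a nonzero fraction $A/B\in K(t)$ is the leading coefficient of $A$ divided by that of $B$. It does not depend on the representation. If $F\subseteq K$ is a subfield, every nonzero element of $F(t)$ has its leading coefficient in $F$. In particular, $K\cap F(t)=F$.

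**Lemma 1 (descent).** *Let $F\subseteq K\subseteq K(t)$ be differential fields, with $t$ transcendental over $K$ and $t'\in F$. If some $y\in K(t)\setminus F(t)$ has $y'\in F(t)$, then some $c\in K\setminus F$ has $c'\in F$.*

*Proof.* Choose an $F$-linear map $K\to F$ that is the identity on $F$. Applying it to coefficients gives an $F[t]$-linear map $K[t]\to F[t]$, written $A\mapsto\bar A$. Write $y=P/Q$ with $P,Q\in K[t]$ and $Q$ monic. Then $\bar Q$ is also monic. Put
$$z=y-\frac{\bar P}{\bar Q}=\frac ND,\qquad N=P\bar Q-\bar PQ,\qquad D=Q\bar Q .$$
Since $\bar P/\bar Q\in F(t)$, we have $z\ne0$ and $z'\in F(t)$. Let $ct^k$ be the leading term of $N$.

*We have $c\notin F$.* Indeed, $\bar N=\bar P\bar Q-\bar P\bar Q=0$, so $\bar c=0$, whereas $c\neq0$.

*We have $c'\in F$.* Since $t'\in F$,
$$N'=c't^k+(\text{terms of lower degree}).$$
Likewise $\deg D'<\deg D$, because $D$ is monic. So either $c'=0$, or $c'$ is the leading coefficient of
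$$\frac{N'D-ND'}{D^2}=z'\in F(t).$$
In both cases $c'\in F$. ∎

**Lemma 2.** *Let $L\subseteq E$ be differential fields of characteristic zero with the same constants. If $t\in E\setminus L$ and $t'\in L$, then $t$ is transcendental over $L$.*

*Proof.* Otherwise, differentiate the minimal equation $t^d+at^{d-1}+\dots=0$ of $t$ over $L$. The result is an equation over $L$ of degree less than $d$, so all its coefficients vanish. The coefficient of $t^{d-1}$ is $d\,t'+a'$. Hence $t+a/d$ is a constant and lies in $L$. This gives $t\in L$, a contradiction. ∎

**Proof of Theorem A.** We first prove the following claim, for all $F,K,E$ as in the theorem, by induction on the number $n$ of generators:

$$\text{if } K\ne F,\text{ then some } c\in K\setminus F \text{ has } c'\in F. \tag{$*$}$$

For $n=0$ there is nothing to prove. Let $n\geq1$ and put $t=t_1$, so that $t'\in F$.

* If $t\in F$, omit it and apply the induction hypothesis.
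* If $t\in K\setminus F$, take $c=t$.
* If $t\notin K$, then $t$ is transcendental over $K$ by Lemma 2. Thus $K\cap F(t)=F$, and so $K(t)\ne F(t)$. The induction hypothesis applies to
$$F(t)\subsetneq K(t)\subseteq E=F(t)(t_2,\dots,t_n).$$
It gives $y\in K(t)\setminus F(t)$ with $y'\in F(t)$, and Lemma 1 then gives $c$.

This proves $(*)$.

Now $F(c)$ is a differential subfield of $K$, and $E$ is an iterated antiderivative extension of $F(c)$ with no new constants. So we may replace $F$ by $F(c)$ and repeat, as long as we have not reached $K$. By Lemma 2, each step adjoins a transcendental element. Since $E/F$ has transcendence degree at most $n$, we reach $K$ in at most $n$ steps. ∎

The generators of $K$ obtained in this way are algebraically independent over $F$.

## 3. Proof of Theorem B

In this section all fields are $\Delta$-stable subfields of $E$. We say that $F$ is *closed* in $K\supseteq F$ if every $c\in K$ with $\delta c\in F$ for all $\delta\in\Delta$ lies in $F$.

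**Lemma 3.** *Let $F$ be closed in $K$, and let $t\in E$ satisfy $\delta t\in F$ for all $\delta\in\Delta$. Then $F(t)$ is closed in $K(t)$, and $K\cap F(t)=F$.*

*Proof.* Suppose first that $t$ is transcendental over $K$. We have already seen that $K\cap F(t)=F$. The proof of Lemma 1 attaches to each $y\in K(t)\setminus F(t)$ an element $c\in K\setminus F$, defined without reference to the derivation. It shows, for each $\delta\in\Delta$ and in any characteristic, that $\delta y\in F(t)$ implies $\delta c\in F$. Hence $F(t)$ is closed in $K(t)$.

Now suppose that $t$ is algebraic over $K$. Extend each $\delta$ from $K$ to the polynomial ring $K[X]$ by setting $\delta X=\delta t\in F$. Evaluation at $t$ then commutes with $\delta$. For $g=\sum_j a_jX^j\in K[X]$, the coefficient of $X^j$ in $\delta g$ is
$$\delta a_j+(j+1)a_{j+1}\,\delta t .$$
Since $F$ is closed in $K$, descending induction on $j$ gives
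$$\delta g\in F[X]\ \text{ for all }\delta\in\Delta\quad\Longrightarrow\quad g\in F[X]. \tag{1}$$

Let $f$ be the monic minimal polynomial of $t$ over $K$, and let $d$ be its degree. Each $\delta f$ has degree less than $d$ and vanishes at $t$, so it is zero. By (1), $f\in F[X]$. Therefore $1,t,\dots,t^{d-1}$ is a basis both of $K(t)$ over $K$ and of $F(t)$ over $F$. Consequently, for $g\in K[X]$ with $\deg g<d$,
$$g(t)\in F(t)\quad\Longleftrightarrow\quad g\in F[X]. \tag{2}$$

Taking $g\in K$ in (2) gives $K\cap F(t)=F$. Finally, let $y\in K(t)$ satisfy $\delta y\in F(t)$ for all $\delta$, and write $y=g(t)$ with $\deg g<d$. Each $\delta g$ has degree less than $d$, so it lies in $F[X]$ by (2). By (1), $g\in F[X]$, and hence $y\in F(t)$. ∎

**Proof of Theorem B.** We use the standard fact that every intermediate field of a finitely generated field extension is finitely generated [B, Chapter V, §14]. Applied to the union of an ascending chain of fields between $F$ and $E$, it shows that the chain stabilizes.

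We can therefore choose a maximal subfield $L\subseteq K$ of the form $F(c_1,\dots,c_m)$ described in the theorem. By maximality, $L$ is closed in $K$. For $0\le i\le n$, put
$$L_i=L(t_1,\dots,t_i),\qquad K_i=K(t_1,\dots,t_i).$$
Successive applications of Lemma 3 show, for $1\le i\le n$, that $L_i$ is closed in $K_i$ and that $K_{i-1}\cap L_i=L_{i-1}$.

We have $K\subseteq E=L_n$. If $K\subseteq L_i$ with $i\geq 1$, then $K\subseteq K_{i-1}\cap L_i=L_{i-1}$. Hence $K\subseteq L_0=L$, and so $K=L$. ∎

In this generality some of the $c_j$ may be algebraic over the preceding field, since algebraic constants are allowed as generators.

## References

Theorem numbers for [S1] and [S2] refer to the arXiv versions.

[B] N. Bourbaki, *Algebra II, Chapters 4–7*, Springer, 1990.

[Kh] A. Khovanskii, *Comments on J. F. Ritt's book "Integration in Finite Terms"*, arXiv:1908.02048.

[KRS] P. Kumbhakar, U. Roy and V. R. Srinivasan, *A classification of first order differential equations*, J. Algebra 644 (2024).

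[KS] P. Kumbhakar and V. R. Srinivasan, *Strongly normal extensions and algebraic differential equations*, arXiv:2507.16435.

[R] M. Rosenlicht, *Integration in finite terms*, Amer. Math. Monthly 79 (1972), 963–972.

[RS] M. Rosenlicht and M. Singer, *On elementary, generalized elementary, and liouvillian extension fields*, in: Contributions to Algebra, Academic Press, 1977, 329–342.

[SS] C. Sahu and V. R. Srinivasan, *Elementary first integrals of integral differential systems*, arXiv:2608.09664.

[S1] V. R. Srinivasan, *Iterated antiderivative extensions*, J. Algebra 324 (2010); arXiv:1002.1432.

[S2] V. R. Srinivasan, *Liouvillian solutions of first order nonlinear differential equations*, J. Pure Appl. Algebra 221 (2017); arXiv:1512.03615.

[S3] V. R. Srinivasan, *Differential subfields of liouvillian extensions*, J. Algebra 550 (2020).
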